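\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Te}{\mathcal{T}_{\varepsilon}}
\newcommand{\ex}[1]{\left\langle #1\right\rangle}
\newcommand{\ip}[2]{(#1\,|\,#2)}
\newcommand{\Linv}{L^2_{\mathsf{inv}}(\Omega)}
\newcommand{\Lpot}{\mathbf{L}^2_{\mathsf{pot}}(\Omega)}
\newcommand{\str}{\mathsf{e}}
\newcommand{\cto}{\overset{c2}{\to}}
\DeclareMathOperator{\dist}{dist}

\title{Orthogonal projections and homogenization\\ of elasto-plastic spring networks}
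\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Neukamm and Varga on the
discrete-to-continuum limit of networks of elasto-plastic springs with random
coefficients. After unfolding, the discrete and the homogenized solution obey
one and the same flow rule. By monotonicity, their distance is then controlled
by two projection errors, and these tend to zero by a product rule for
difference quotients. The argument uses neither weak compactness nor
evolutionary $\Gamma$-convergence. It yields strong two-scale convergence
uniformly in time, and it does not require ergodicity.
\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}
\tableofcontents

\section{Introduction}
The purpose of this paper is to simplify the proof of the main result of
Neukamm and Varga \cite[Theorem 4.3]{NV}.\footnote{Statements of \cite{NV} are
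numbered as in the arXiv version.} That result concerns a lattice of springs of
length of order $\eps$, which respond elasto-plastically with hardening and
whose coefficients are stationary random fields. It asserts that strong
two-scale convergence of stable initial states persists at all later times, and
that the limit solves a rate-independent system on a continuum domain.

To explain the idea, consider a plastic strain $q$ and the force $\tau$ that
drives it, both in a Hilbert space with scalar product $\ip{\cdot}{\cdot}$. For
a positively $1$-homogeneous dissipation $R$, the flow rule reads
\begin{equation}\label{eq:flow}
\ip{\tau}{\zeta}\le R(\zeta)\ \text{ for all }\zeta,\qquad \ip{\tau}{\dot q}=R(\dot q).
\end{equation}
Any two pairs that obey \eqref{eq:flow} with the same $R$ satisfy
$\ip{\tau_1-\tau_2}{\dot q_1-\dot q_2}\ge0$. This inequality is the basis of the
classical uniqueness proof in plasticity. We apply that proof to the
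\emph{unfolded discrete} solution and the \emph{homogenized} solution.

\smallskip
\textbf{Homogenization by comparison.} Two facts make this possible.
\begin{itemize}
\item Extended by zero to $\Omega\times\R^d$, both solutions satisfy
\eqref{eq:flow} exactly, with a functional $R$ that does not depend on $\eps$
(Lemma \ref{lem:flow}). In particular, the boundary layer produces no error in
the flow rule.
\item The parameter $\eps$ remains only in the balance of forces, where it
enters through a linear space $X_\eps$ of compatible fields. The orthogonal
projections onto $X_\eps$ converge strongly (Proposition \ref{prop:proj}).
\end{itemize}
The theorem then follows by integrating a single differential inequality,
namely \eqref{eq:main}.

\smallskip
\textbf{Earlier work.} The proof in \cite{NV} follows the scheme of Mielke and
Timofte \cite{MT}; later work on spring networks \cite{HJNSV,Her} also argues
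by evolutionary $\Gamma$-convergence. In \cite{NV} one first proves a
compactness theorem for gradients. One then builds recovery sequences from
auxiliary elliptic problems, a cut-off and a diagonal argument, and establishes
lower semicontinuity of the energy and a stochastic Korn inequality. After
these preparations one extracts a weak limit of the solutions, shows its
stability with joint recovery sequences, verifies two energy inequalities, and
finally improves weak convergence to strong convergence. Of all this, we keep
the unfolding operator and a computation with oscillating test fields.

The tools we use have a history. Unfolding in the present form is due to
\cite{NV}. The test fields in Section \ref{sec:proofs3} are those of \cite{NV}
and go back to Bourgeat, Mikeli\'c and Wright \cite{BMW}. Proposition
\ref{prop:proj} expresses Mosco convergence \cite{Mos} of the spaces $X_\eps$,
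and so it carries the same information as the $L^2$ compactness and recovery
statements for gradients in \cite[Section 3.2]{NV}; we prove it directly. The
comparison estimate is modelled on the C\'ea-type estimates for Galerkin
approximations in plasticity, see Han and Reddy \cite{HR}, although here the
approximating spaces are not contained in the limit space. For periodic
continuum models, monotonicity and energy estimates were used to justify
homogenization by Alber \cite{Alb}, Nesenenko \cite{Nes}, Alber and Nesenenko
\cite{AN}, and Schweizer and Veneroni \cite{SV}. Random continuum models are
treated in \cite{HS}. Our contribution is the reduction of the theorem to the
two facts above, so that the solutions are compared as they stand, with no
regularization and no corrector ansatz.

Apart from textbook analysis, the only result we quote is the well-posedness of
a single quadratic rate-independent system (Theorem \ref{thm:abstract}), which
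is already needed to state the theorem. The static problem and the gradient
plasticity model, which are the subject of separate theorems in \cite{NV}, are
not considered here.

\smallskip
\textbf{Structure of the paper.} Section \ref{sec:frame} fixes the setting.
Section \ref{sec:unfold} contains the linear part of the argument. The
homogenization theorem is stated and proved in Section \ref{sec:hom}.

\section{General framework}\label{sec:frame}
The setting is that of \cite{NV}. Unless $\eps=0$ is explicitly allowed, we take
$0<\eps\le1$. Constants $c,C>0$ never depend on $\eps$. Functions on subsets of
$\R^d$ or $\eps\Z^d$ are extended by zero.

\subsection{Difference calculus on lattice graphs}
We give $\eps\Z^d$ the measure $m_\eps=\eps^d\sum_x\delta_x$. Let
$\Box=[-\frac12,\frac12)^d$, and let $\lfloor x\rfloor_\eps$ be the lattice
point with $x\in\lfloor x\rfloor_\eps+\eps\Box$. Put
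\[
\nabla^\eps_iu(x)=\frac{u(x+\eps e_i)-u(x)}{\eps},\qquad
\nabla^{\eps,*}_iu(x)=\frac{u(x-\eps e_i)-u(x)}{\eps}.
\]
For $\R^d$-valued $u$, the matrix $\nabla^\eps u$ has columns $\nabla_i^\eps u$.
The $L^2(m_\eps)$-adjoint of $\nabla^\eps$ is
$\nabla^{\eps,*}g=\sum_i\nabla_i^{\eps,*}g_i$, where $g_i$ are the columns of $g$.

The springs are the segments $[x,x+\eps b_j]$, $x\in\eps\Z^d$, where
$\{b_1,\dots,b_k\}\subset\Z^d\setminus\{0\}$ contains $e_1,\dots,e_d$. Their
strains form the vector $\nabla^\eps_su(x)\in\R^k$ with entries
\begin{equation}\label{eq:strain}
(\nabla_s^\eps u)_j(x):=\frac{b_j}{|b_j|}\cdot\frac{u(x+\eps b_j)-u(x)}{\eps|b_j|}
=\frac{b_j}{|b_j|}\cdot\sum_{n\in\Z^d}\nabla^\eps u(x-\eps n)B_j(n).
\end{equation}
The finitely supported weights $B_j:\Z^d\to\R^d$ come from telescoping along a
fixed lattice path from $0$ to $b_j$. As in \cite{NV}, it is a standing
assumption on the graph that
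\begin{equation}\label{eq:korn}\tag{Korn}
\sum_{x\in\Z^d}|\nabla^1u(x)|^2\le C\sum_{x\in\Z^d}|\nabla^1_su(x)|^2
\quad\text{for all finitely supported }u:\Z^d\to\R^d.
\end{equation}

We fix a bounded Lipschitz domain $O\subset\R^d$. Its regularity is used only
through two standard facts: $|\partial O|=0$, and a function in $H^1(\R^d)$ that
vanishes a.e.\ outside $O$ belongs to $H^1_0(O)$. Set
\[
O^{+\eps}=O\cup\{x\in\R^d:(x,x+\eps b_j)\cap O\ne\emptyset\text{ for some }j\}.
\]
Suppose that $u:\eps\Z^d\to\R^d$ vanishes outside $O$. Then $\nabla_s^\eps u$
vanishes outside $O^{+\eps}$, because $O$ is open. Telescoping in the direction
$e_1$ gives $\|u\|\le(\operatorname{diam}O+1)\|\nabla_1^\eps u\|$ in
$L^2(m_\eps)$. Together with the rescaled form of \eqref{eq:korn}, this yields
\begin{equation}\label{eq:pk}
\|u\|^2_{L^2(m_\eps)}+\|\nabla^\eps u\|^2_{L^2(m_\eps)}\le C\|\nabla^\eps_su\|^2_{L^2(m_\eps)}.
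\end{equation}

\subsection{Random media and horizontal derivatives}
Let $(\Omega,\mathcal F,P)$ be a separable probability space with expectation
$\ex{\cdot}$, on which $\Z^d$ acts by measure preserving maps $T_x$. Put
\[
D_i\varphi=\varphi\circ T_{e_i}-\varphi,\qquad D_i^*\varphi=\varphi\circ T_{-e_i}-\varphi .
\]
Let $D:L^2(\Omega)^d\to L^2(\Omega)^{d\times d}$ send $\varphi$ to the matrix
with columns $D_i\varphi$. Its adjoint is $D^*\psi=\sum_iD_i^*\psi_i$. Its
kernel is $\Linv^d$, where $\Linv$ is the space of shift-invariant random
variables; in the ergodic case $\Linv=\R$. The closure of its range is denoted
by $\Lpot^d$. Thus
\begin{equation}\label{eq:helm}
L^2(\Omega)^{d\times d}=\Lpot^d\oplus\ker D^*\quad\text{(orthogonal sum)},
\qquad \Linv^{d\times d}\subset\ker D^*.
\end{equation}
The symbol $\otimes$ stands for the Hilbert tensor product, that is, the closed
span of the products $\varphi(\omega)\eta(x)$.

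\section{Stochastic unfolding and projections}\label{sec:unfold}
\subsection{Definition and elementary identities}
Let $L=L^2(\Omega\times\R^d)$. On $L$ and on its powers we write
$\ip{\cdot}{\cdot}$ for the scalar product and $\|\cdot\|$ for the norm. The
unfolding operator of \cite{NV} is
\[
\Te:L^2(\Omega\times\eps\Z^d)\to L,\qquad
\Te u(\omega,x)=u\big(T_{-\lfloor x\rfloor_\eps/\eps}\,\omega,\lfloor x\rfloor_\eps\big),
\]
and strong two-scale convergence of $u_\eps$ means strong convergence of
$\Te u_\eps$. For every measurable $f\ge0$, the invariance of $P$, applied at
each lattice point, gives
\begin{equation}\label{eq:trans}
\ex{\int_{\eps\Z^d}f\big(T_{x/\eps}\omega,u(\omega,x)\big)\,dm_\eps(x)}
=\ex{\int_{\R^d}f\big(\omega,\Te u(\omega,x)\big)\,dx}.
\end{equation}
In particular, $\Te$ is a linear isometry. For $0\le\eps\le1$ define
$\Sigma_\eps:L^{d\times d}\to L^k$ by
\[
(\Sigma_\eps G)_j(\omega,x)=\frac{b_j}{|b_j|}\cdot\sum_{n\in\Z^d}G(T_{-n}\omega,x-\eps n)B_j(n).
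\]
Then $G_s:=\Sigma_0G$ is the symmetrization used in \cite{NV}. The operators
$\Sigma_\eps$ are uniformly bounded. By \eqref{eq:strain} and the continuity of
translations in $L$,
\begin{equation}\label{eq:sigma}
\Te\nabla_s^\eps u=\Sigma_\eps\Te\nabla^\eps u,\qquad
\Sigma_\eps\to\Sigma_0\ \text{ and }\ \Sigma_\eps^*\to\Sigma_0^*\ \text{ strongly as }\eps\to0.
\end{equation}

\subsection{Limits of compatible fields}
The discrete and the two-scale displacements form the spaces
\begin{align*}
\mathcal U_\eps&=\{u\in L^2(\Omega\times\eps\Z^d)^d:u(\cdot,x)=0\text{ for }x\notin O\},\\
\mathcal U_0&=\big(\Linv^d\otimes H^1_0(O)\big)\times\big(\Lpot^d\otimes L^2(O)\big).
\end{align*}
We record a displacement, its gradient and its strain as one element of
$H:=L^d\times L^{d\times d}\times L^k$:
\[
I_\eps u=(\Te u,\ \Te\nabla^\eps u,\ \Te\nabla^\eps_su),\qquad
I_0(U,\chi)=\big(U,\ \nabla U+\chi,\ (\nabla U+\chi)_s\big).
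\]
The third component of $p\in H$ is denoted by $\str(p)$. Each of the maps
$I_\eps$, $0\le\eps\le1$, is bounded and bounded below; for $\eps=0$ note that
$\nabla U\perp\chi$ by \eqref{eq:helm}. Hence $X_\eps:=I_\eps\mathcal U_\eps$ is
a closed subspace of $H$. Let $\Pi_\eps$ be the orthogonal projection onto it.

\begin{proposition}[Convergence of projections]\label{prop:proj}
For every $p\in H$ we have $\Pi_\eps p\to\Pi_0p$ as $\eps\to0$.
\end{proposition}

\begin{corollary}[Korn's inequality]\label{cor:korn}
For all $0\le\eps\le1$ and $p\in H$,
\[
\|p\|\le C\big(\|\str(p)\|+\|p-\Pi_\eps p\|\big).
\]
\end{corollary}

\subsection{Proofs}\label{sec:proofs3}
\begin{proof}[Proof of Proposition \ref{prop:proj}]
The sets
\[
M=\{p\in H:\dist(p,X_\eps)\to0\},\qquad N=\{p\in H:\dist(p,X_\eps^\perp)\to0\}
\]
are closed subspaces. We have $\Pi_\eps p\to p$ on $M$ and $\Pi_\eps p\to0$ on
$N$. It is therefore enough to prove $X_0\subset M$ and $N^\perp\subset X_0$,
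since the second inclusion means $X_0^\perp\subset N$.

For a square integrable random vector or matrix $\varphi$ and for
$\eta\in C_c^\infty(\R^d)$, consider the lattice field
$[\varphi,\eta](\omega,x)=\varphi(T_{x/\eps}\omega)\eta(x)$. Its unfolding is
$\varphi(\omega)\eta(\lfloor x\rfloor_\eps)$, which tends to $\varphi\eta$. The
discrete product rule reads
\[
\nabla_i^\eps[\varphi,\eta]=\tfrac1\eps[D_i\varphi,\eta]+[\varphi\circ T_{e_i},\nabla^\eps_i\eta],\qquad
\nabla_i^{\eps,*}[\varphi,\eta]=\tfrac1\eps[D_i^*\varphi,\eta]+[\varphi\circ T_{-e_i},\nabla^{\eps,*}_i\eta].
\]
As $\eta$ is smooth with compact support, the unfoldings of the last terms in
these two identities converge strongly to $(\varphi\circ T_{e_i})\partial_i\eta$
and $-(\varphi\circ T_{-e_i})\partial_i\eta$, respectively.

\smallskip
\emph{Step 1. The inclusion $X_0\subset M$.}
Let $\varphi\in L^2(\Omega)^d$ and $\eta\in C_c^\infty(O)$, so that
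$[\varphi,\eta]\in\mathcal U_\eps$. The first product rule and \eqref{eq:sigma}
give
\[
\eps I_\eps[\varphi,\eta]\to I_0(0,\eta D\varphi),\qquad\text{and}\qquad
I_\eps[\varphi,\eta]\to I_0(\varphi\eta,0)\ \text{ if }D\varphi=0.
\]
These limits belong to $M$, and they span a dense subspace of $X_0$.

\smallskip
\emph{Step 2. Elements of $N$.}
Let $\psi\in L^2(\Omega)^{d\times d}$, $\eta\in C_c^\infty(\R^d)$ and
$\theta\in L^k$. The following fields belong to $N$:
\begin{enumerate}[(a)]
\item every $p\in H$ that vanishes for $x$ in a neighbourhood of $\overline O$;
\item $(0,\ -\Sigma_0^*\theta,\ \theta)$;
\item $(-\eta D^*\psi,\ 0,\ 0)$;
\item $\big(\sum_i(\psi_i\circ T_{-e_i})\partial_i\eta,\ \psi\eta,\ 0\big)$, provided that $D^*\psi=0$.
\end{enumerate}
Indeed, (a) lies in $X_\eps^\perp$ for small $\eps$. By \eqref{eq:sigma}, (b) is
the limit of $(0,-\Sigma_\eps^*\theta,\theta)\in X_\eps^\perp$. Next, summation
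by parts shows that
\[
h_\eps:=\big(-\Te\nabla^{\eps,*}[\psi,\eta],\ \Te[\psi,\eta],\ 0\big)\in X_\eps^\perp .
\]
By the second product rule, $\eps h_\eps$ tends to (c). If $D^*\psi=0$, then
$h_\eps$ tends to (d).

\smallskip
\emph{Step 3. The inclusion $N^\perp\subset X_0$.}
Let $(U,G,E)\perp N$. By (a), this triple vanishes a.e.\ outside $O$. By (b),
$E=G_s$. By (c), $DU=0$, so $U$ is shift-invariant. The shifts in (d) can
therefore be dropped in the scalar product with $U$, and we obtain
\begin{equation}\label{eq:weak}
\ip{G}{\psi\eta}=-\sum_i\ip{U}{\psi_i\partial_i\eta}
\qquad\text{for all }\psi\in\ker D^*,\ \eta\in C_c^\infty(\R^d).
\end{equation}
Write $U=\sum_m\varphi_mU_m$, where $(\varphi_m)$ is an orthonormal basis of
$\Linv$ and $U_m=\ex{\varphi_mU}$. (In the ergodic case the only basis element
is the constant $1$.) Taking for $\psi$ the product of $\varphi_m$ with a
constant matrix, we see from \eqref{eq:weak} that $\nabla U_m=\ex{\varphi_mG}$
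in the sense of distributions on $\R^d$. Hence $U_m\in H_0^1(O)^d$. Bessel's
inequality gives $\sum_m\|\nabla U_m\|^2\le\|G\|^2$, so
$U\in\Linv^d\otimes H_0^1(O)$.

Now \eqref{eq:weak} says that $\chi:=G-\nabla U$ is orthogonal to
$\ker D^*\otimes L^2(\R^d)$. Since $\chi$ vanishes outside $O$,
\eqref{eq:helm} implies $\chi\in\Lpot^d\otimes L^2(O)$. Thus
$(U,G,E)=I_0(U,\chi)\in X_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:korn}]
For $\eps>0$, the expectation of \eqref{eq:pk} gives
\[
\|\Pi_\eps p\|\le C\|\str(\Pi_\eps p)\|\le C\big(\|\str(p)\|+\|p-\Pi_\eps p\|\big),
\]
and the triangle inequality yields the claim. For $\eps=0$, pass to the limit
by Proposition \ref{prop:proj}.
\end{proof}

\section{Homogenization of spring networks}\label{sec:hom}
\subsection{The rate-independent problem and its limit}
The hypotheses on the coefficients are those of \cite{NV}:
\begin{itemize}
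\item[(B1)] $A\in L^\infty(\Omega,\R^{2k\times2k}_{sym})$, and almost surely
$A(\omega)F\cdot F\ge c|F|^2$ for all $F\in\R^{2k}$.
\item[(B2)] $\rho:\Omega\times\R^k\to[0,\infty)$ is jointly measurable, and
almost surely $\rho(\omega,\cdot)$ is convex and positively $1$-homogeneous.
\end{itemize}
No integrability of $\rho$ in $\omega$ is assumed, so the dissipation
functionals may take the value $+\infty$. The load is
$l\in C^1([0,T],L^2(O)^d)$, and $\pi_\eps l(t)(x)$ is the mean of $l(t)$ over
$x+\eps\Box$.

A state of the network is a pair $y=(u,z)$, where $u\in\mathcal U_\eps$ and
$z\in L^2(\Omega\times\eps\Z^d)^k$ vanishes outside $O^{+\eps}$. These pairs
form the space $Y_\eps$, on which
\begin{align*}
\E_\eps(t,y)&=\ex{\int_{O^{+\eps}\cap\eps\Z^d}\frac12A(T_{x/\eps}\omega)
\binom{\nabla^\eps_su}{z}\cdot\binom{\nabla^\eps_su}{z}\,dm_\eps
-\int_{O\cap\eps\Z^d}\pi_\eps l(t)\cdot u\,dm_\eps},\\
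\Psi_\eps(y)&=\ex{\int_{O^{+\eps}\cap\eps\Z^d}\rho(T_{x/\eps}\omega,z)\,dm_\eps}.
\end{align*}
A state of the homogenized system is a triple $y=(U,Z,\chi)$, where
$(U,\chi)\in\mathcal U_0$ and $Z\in L^2(\Omega\times O)^k$. These triples form
the space $Y_0$, on which
\begin{align*}
\E_0(t,y)&=\ex{\int_O\frac12A(\omega)\binom{(\nabla U+\chi)_s}{Z}\cdot\binom{(\nabla U+\chi)_s}{Z}\,dx
-\int_Ol(t)\cdot U\,dx},\\
\Psi_0(y)&=\ex{\int_O\rho(\omega,Z)\,dx}.
\end{align*}
For $0\le\eps\le1$, let $S_\eps(t)$ be the set of stable states of
$(\E_\eps,\Psi_\eps)$ at time $t$. Stability and energetic solutions are defined
in Appendix \ref{app}. Following \cite{NV}, we write
$(u_\eps,z_\eps)\cto(U,Z,\chi)$ if
\[
\Te u_\eps\to U,\qquad\Te\nabla^\eps u_\eps\to\nabla U+\chi,\qquad\Te z_\eps\to Z
\qquad\text{strongly in }L^2(\Omega\times\R^d).
\]

\begin{theorem}[Neukamm--Varga]\label{thm:main}
Assume \eqref{eq:korn}, (B1), (B2) and $l\in C^1([0,T],L^2(O)^d)$. Let
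$y_\eps^0\in S_\eps(0)$ and $y^0_\eps\cto y_0^0\in Y_0$. Then
$y^0_0\in S_0(0)$. For each $\eps$, including $\eps=0$, the system
$(\E_\eps,\Psi_\eps)$ has a unique energetic solution
$y_\eps\in C^{Lip}([0,T],Y_\eps)$ with initial value $y_\eps^0$, and
\[
y_\eps(t)\cto y_0(t)\qquad\text{for every }t\in[0,T].
\]
The convergence is uniform in $t$.
\end{theorem}

\begin{remark}
In the ergodic case $\Linv^d\otimes H^1_0(O)=H_0^1(O)^d$, so $U$ is
deterministic and we obtain \cite[Theorem 4.3]{NV}. The non-ergodic case is the
extension announced in the remark that follows that theorem.
\end{remark}

\subsection{Proofs}
We first write all the systems in the one space $H\times L^k$. Define
\[
J_\eps(u,z)=(I_\eps u,\Te z),\qquad J_0(U,Z,\chi)=(I_0(U,\chi),Z).
\]
For $0\le\eps\le1$, the map $J_\eps$ is an isomorphism from $Y_\eps$ onto a
closed subspace $X_\eps\times V_\eps$. Here $V_0=L^2(\Omega\times O)^k$. For
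$\eps>0$, the space $V_\eps$ consists of the fields in $L^k$ that are constant
in space on each cell $x+\eps\Box$, $x\in O^{+\eps}\cap\eps\Z^d$, and zero on
all other cells. By \eqref{eq:sigma},
\begin{equation}\label{eq:c2}
y_\eps\cto y\quad\Longleftrightarrow\quad J_\eps y_\eps\to J_0y\ \text{ in }H\times L^k.
\end{equation}

For $w=(p,q)\in H\times L^k$ put
\begin{gather*}
a(w)=\ex{\int_{\R^d}\frac12A(\omega)\binom{\str(p)}{q}\cdot\binom{\str(p)}{q}\,dx},\qquad
R(q)=\ex{\int_{\R^d}\rho(\omega,q)\,dx},\\
\E(t,w)=a(w)-\ip{(l(t),0,0)}{p}.
\end{gather*}
The integrands in $\E_\eps$ and $\Psi_\eps$ vanish outside their domains of
integration. Hence \eqref{eq:trans} and the fact that $l$ is deterministic give
\[
\E_\eps(t,y)=\E(t,w),\qquad\Psi_\eps(y)=R(q)
\qquad\text{for }w=(p,q)=J_\eps y,\quad0\le\eps\le1 .
\]
Thus each system is the restriction of $(\E,R)$ to $X_\eps\times V_\eps$. By
(B1) and Corollary \ref{cor:korn},
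\begin{equation}\label{eq:coerc}
\|w\|^2\le C\big(a(w)+\|p-\Pi_\eps p\|^2\big)
\qquad\text{for all }w=(p,q)\in H\times L^k,\quad0\le\eps\le1.
\end{equation}
The functional $R$ is convex and positively $1$-homogeneous, and it is lower
semicontinuous by Fatou's lemma. So Theorem \ref{thm:abstract} applies on each
$X_\eps\times V_\eps$, with a coercivity constant independent of $\eps$.

The \emph{forces} of $w=(p,q)$ at time $t$ are the components
$(r,\tau)\in H\times L^k$ of the negative gradient of $\E(t,\cdot)$ at $w$.
Explicitly,
\[
r=(l(t),0,-\sigma),\qquad\text{where}\quad\binom{\sigma}{-\tau}=A\binom{\str(p)}{q}.
\]
The point of the next lemma is that $\zeta$ ranges over all of $L^k$, whatever
the value of $\eps$.

\begin{lemma}[A common flow rule]\label{lem:flow}
Let $0\le\eps\le1$.
\begin{enumerate}[(i)]
\item A state $y\in Y_\eps$ belongs to $S_\eps(t)$ if and only if the forces of
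$J_\eps y$ at time $t$ satisfy
\begin{equation}\label{eq:stable}
\Pi_\eps r=0,\qquad\ip{\tau}{\zeta}\le R(\zeta)\quad\text{for all }\zeta\in L^k.
\end{equation}
\item If $y$ is an energetic solution for $(\E_\eps,\Psi_\eps)$ and
$(p,q)=J_\eps y$, then $\ip{\tau}{\dot q}=R(\dot q)$ for a.e.\ $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w=(p,q)=J_\eps y$. For $v=(\xi,\zeta)\in X_\eps\times V_\eps$ and $s>0$,
\[
\E(t,w+sv)+R(s\zeta)-\E(t,w)=s\big[R(\zeta)-\ip{r}{\xi}-\ip{\tau}{\zeta}\big]+s^2a(v).
\]
Since $a\ge0$ and $s$ may be arbitrarily small, $y$ is stable exactly when the
bracket is nonnegative for all such $v$. This is \eqref{eq:stable} with $\zeta$
restricted to $V_\eps$.

To remove the restriction, let $Q_\eps$ be the orthogonal projection of $L^k$
onto $V_\eps$. For $\eps=0$ it multiplies by $\mathbf 1_O$. For $\eps>0$ it
averages in $x$ over each cell with centre in $O^{+\eps}$ and gives zero on the
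other cells. By Jensen's inequality and $\rho\ge0=\rho(\omega,0)$, we have
$R(Q_\eps\zeta)\le R(\zeta)$ in both cases. Moreover $\tau\in V_\eps$, because
$\str(p),q\in V_\eps$ and $A$ does not depend on $x$. So for a stable state and
any $\zeta\in L^k$,
\[
\ip{\tau}{\zeta}=\ip{\tau}{Q_\eps\zeta}\le R(Q_\eps\zeta)\le R(\zeta).
\]

(ii) For a.e.\ $t$, the differentiated energy balance and the chain rule give
\[
R(\dot q)=\partial_t\E(t,w)-\frac{d}{dt}\E(t,w(t))=\ip{r}{\dot p}+\ip{\tau}{\dot q}.
\]
Here $\ip{r}{\dot p}=0$ by (i), since $\dot p\in X_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1. Initial state and bounds.}
By \eqref{eq:c2}, $J_\eps y_\eps^0\to J_0y_0^0$. Hence the corresponding forces
at time $0$ converge strongly, say $(r_\eps^0,\tau_\eps^0)\to(r_0^0,\tau_0^0)$.
Lemma \ref{lem:flow} (i) and Proposition \ref{prop:proj} give
\[
\Pi_0r_0^0=\lim_{\eps\to0}\Pi_\eps r_\eps^0=0,\qquad
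\ip{\tau_0^0}{\zeta}=\lim_{\eps\to0}\ip{\tau^0_\eps}{\zeta}\le R(\zeta)\quad\text{for all }\zeta\in L^k.
\]
Thus $y_0^0\in S_0(0)$, and Theorem \ref{thm:abstract} provides the unique
solutions $y_\eps$ and $y_0$.

Write $w_\eps=(p_\eps,q_\eps)=J_\eps y_\eps$, and let $(r_\eps,\tau_\eps)$ be
the forces along $w_\eps$. The initial error $\kappa_\eps:=\|w_\eps(0)-w_0(0)\|$
tends to zero, so we may assume $\kappa_\eps\le1$. Theorem \ref{thm:abstract}
bounds $\dot w_\eps$ uniformly, and hence also $w_\eps$ and $r_\eps$:
\begin{equation}\label{eq:bound}
\|\dot p_\eps(t)\|+\|r_\eps(t)\|\le C\qquad\text{for a.e.\ }t,\text{ the case }\eps=0\text{ included}.
\end{equation}

\smallskip
\emph{Step 2. Comparison.}
The load cancels in the difference of the forces. Therefore, for a.e.\ $t$,
\[
\frac{d}{dt}a(w_\eps-w_0)=-\ip{r_\eps-r_0}{\dot p_\eps-\dot p_0}-\ip{\tau_\eps-\tau_0}{\dot q_\eps-\dot q_0}.
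\]
By Lemma \ref{lem:flow},
\[
\ip{\tau_\eps-\tau_0}{\dot q_\eps-\dot q_0}
=\big[R(\dot q_\eps)-\ip{\tau_0}{\dot q_\eps}\big]+\big[R(\dot q_0)-\ip{\tau_\eps}{\dot q_0}\big]\ge0 .
\]
Furthermore $r_\eps\perp X_\eps$, $\dot p_\eps\in X_\eps$, $r_0\perp X_0$ and
$\dot p_0\in X_0$. It follows that
\begin{equation}\label{eq:main}
\frac{d}{dt}a(w_\eps-w_0)\le\ip{r_\eps}{\dot p_0}+\ip{r_0}{\dot p_\eps}
=\ip{r_\eps}{(\Pi_0-\Pi_\eps)\dot p_0}+\ip{(\Pi_\eps-\Pi_0)r_0}{\dot p_\eps}.
\end{equation}

\smallskip
\emph{Step 3. Conclusion.}
In \eqref{eq:main} the projections act only on the homogenized solution and its
forces. By Proposition \ref{prop:proj} and dominated convergence,
\[
\delta_\eps:=\int_0^T\Big(\|(\Pi_\eps-\Pi_0)\dot p_0(t)\|+\|(\Pi_\eps-\Pi_0)r_0(t)\|\Big)\,dt\to0 .
\]
Integrating \eqref{eq:main} and using \eqref{eq:bound}, we get for every
$t\in[0,T]$
\[
a\big(w_\eps(t)-w_0(t)\big)\le C(\kappa_\eps^2+\delta_\eps).
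\]
The time derivative of $(\mathrm{Id}-\Pi_\eps)(p_\eps-p_0)$ is
$(\Pi_\eps-\Pi_0)\dot p_0$, so we also have
\[
\big\|(\mathrm{Id}-\Pi_\eps)\big(p_\eps(t)-p_0(t)\big)\big\|\le\kappa_\eps+\delta_\eps .
\]
Inserting both bounds into \eqref{eq:coerc} gives
\[
\sup_{t\in[0,T]}\|J_\eps y_\eps(t)-J_0y_0(t)\|^2\le C\big(\kappa_\eps^2+\delta_\eps+\delta_\eps^2\big)\to0 .
\]
In view of \eqref{eq:c2}, the theorem is proved.
\end{proof}

\appendix
\section{Quadratic rate-independent systems}\label{app}
Let $Y$ be a real Hilbert space, and let
$\E(t,y)=\frac12\langle\mathbb Ay,y\rangle-\langle\ell(t),y\rangle$, where the
brackets now denote duality. Assume that $\ell\in C^1([0,T],Y^*)$, and that
$\mathbb A:Y\to Y^*$ is bounded, linear and symmetric with
$\langle\mathbb Ay,y\rangle\ge\alpha\|y\|^2$ for some $\alpha>0$. Let
$\Psi:Y\to[0,\infty]$ be convex, lower semicontinuous and positively
$1$-homogeneous, with $\Psi(0)=0$.

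A state $y$ is \emph{stable} at time $t$ if
\[
\E(t,y)\le\E(t,y+v)+\Psi(v)\qquad\text{for all }v\in Y.
\]
An absolutely continuous curve $y:[0,T]\to Y$ is an \emph{energetic solution}
if, for every $t$, the state $y(t)$ is stable at time $t$ and the energy balance
\[
\E(t,y(t))+\int_0^t\Psi(\dot y(s))\,ds=\E(0,y(0))+\int_0^t\partial_t\E(s,y(s))\,ds
\]
holds. The following result is classical; see \cite[Section 2]{Mie} and
\cite[Section 3.5]{MR}.

\begin{theorem}\label{thm:abstract}
Every state that is stable at time $0$ is the initial value of exactly one
energetic solution. This solution is Lipschitz continuous, with Lipschitz
constant at most $C(\alpha)\max_{[0,T]}\|\dot\ell\|_{Y^*}$, where $C(\alpha)$
depends only on $\alpha$.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{Alb} H.-D. Alber. Justification of homogenized models for viscoplastic
bodies with microstructure. Preprint 2231, Department of Mathematics, TU Darmstadt.

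\bibitem{AN} H.-D. Alber and S. Nesenenko. Justification of homogenization in
viscoplasticity: from convergence on two scales to an asymptotic solution in
$L^2(\Omega)$. \emph{J. Multiscale Modelling}, 1:223--244, 2009.

\bibitem{BMW} A. Bourgeat, A. Mikeli\'c, and S. Wright. Stochastic two-scale
convergence in the mean and applications. \emph{J. Reine Angew. Math.},
456:19--51, 1994.

\bibitem{HJNSV} S. Haberland, P. Jaap, S. Neukamm, O. Sander, and M. Varga.
Representative volume element approximations in elastoplastic spring networks.
arXiv:2209.12509, 2022.

\bibitem{HR} W. Han and B. D. Reddy. Convergence of approximations to the primal
problem in plasticity under conditions of minimal regularity.
\emph{Numer. Math.}, 87(2):283--315, 2000.

\bibitem{HS} M. Heida and B. Schweizer. Stochastic homogenization of plasticity
equations. arXiv:1604.02291, 2016.

\bibitem{Her} S. Hermann. Homogenization of rate-independent elastoplastic spring
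network models with non-local random fields. arXiv:2509.09872, 2025.

\bibitem{Mie} A. Mielke. Evolution of rate-independent systems. In
\emph{Handbook of Differential Equations: Evolutionary Equations}, volume II,
pages 461--559. Elsevier, 2005.

\bibitem{MR} A. Mielke and T. Roub\'i\v{c}ek. \emph{Rate-Independent Systems:
Theory and Application}. Springer, 2015.

\bibitem{MT} A. Mielke and A. M. Timofte. Two-scale homogenization for
evolutionary variational inequalities via the energetic formulation.
\emph{SIAM J. Math. Anal.}, 39(2):642--668, 2007.

\bibitem{Mos} U. Mosco. Convergence of convex sets and of solutions of
variational inequalities. \emph{Adv. Math.}, 3:510--585, 1969.

\bibitem{Nes} S. Nesenenko. Homogenization in viscoplasticity.
\emph{SIAM J. Math. Anal.}, 39(1):236--262, 2007.

\bibitem{NV} S. Neukamm and M. Varga. Stochastic unfolding and homogenization of
spring network models. \emph{Multiscale Model. Simul.}, 16(2):857--899, 2018.
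arXiv:1707.09500.

\bibitem{SV} B. Schweizer and M. Veneroni. Periodic homogenization of the
Prandtl--Reuss model with hardening. \emph{J. Multiscale Modelling},
2:69--106, 2010.
\end{thebibliography}
\end{document}
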